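\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\VCYC}{\mathcal{VC}yc}
\newcommand{\uueg}{\underline{\underline{E}}G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\numberwithin{equation}{section}

\begin{document}

\title{Linear Groups, Spectral Radii, and Property BVC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Puttkamer and Wu proved that a finitely generated linear group which is
covered by the conjugates of finitely many virtually cyclic subgroups is itself
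virtually cyclic. This settles a conjecture of Juan-Pineda and Leary for linear
groups. We give a short elementary proof, valid in all characteristics, which
compares spectral radii with finite quotients. It needs neither growth estimates
nor the previously known solvable case. We also show that the hypothesis of
finite generation can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group. A model for $\uueg$, the classifying space for the family of
virtually cyclic subgroups, is a $G$-CW-complex in which every virtually cyclic
subgroup has a contractible fixed point set and no other subgroup fixes a point.
For virtually cyclic $G$ a single point will do. Juan-Pineda and Leary predicted
that finite models occur in no other case.

\begin{conjA}[{\cite[Conjecture 1]{JL}}]
If some model for $\uueg$ has finitely many orbits of cells, then $G$ is
virtually cyclic.
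\end{conjA}

The vertex stabilizers of such a model show that $G$ satisfies the following
condition, which was studied by Groves and Wilson \cite{GW}.

\begin{enumerate}
\item[(BVC)] \textit{There are finitely many virtually cyclic subgroups of $G$
such that each virtually cyclic subgroup of $G$ lies in a conjugate of one of
them.}
\end{enumerate}

The purpose of this paper is to give an elementary proof of the main theorem of
von Puttkamer and Wu \cite[Theorem I and Theorem 2.11]{vPW}. As in their work, it
is enough to assume the weaker property $b\VCYC$, which only asks that each
\emph{element} lie in a conjugate of one of the chosen subgroups.

\begin{thmI}[\ref{main}]
For a finitely generated linear group $G$ over any field, the following are
equivalent: $G$ has BVC; $G$ has $b\VCYC$; $G$ is virtually cyclic.
\end{thmI}

The proof in \cite{vPW} has two parts. For virtually solvable groups it adapts
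the theorem of Groves and Wilson \cite{GW}. For all other groups it uses the
theorem of Breuillard--Cornulier--Lubotzky--Meiri \cite{BCLM} that word balls
contain exponentially many characteristic polynomials. That theorem is proved by
means of strong approximation, the product theorem for approximate subgroups and
the exponential growth of linear groups.

Later Barnea--Camina--Ershov--Lewis \cite{BCEL} extended Theorem I to all
residually finite groups. Their proof combines a structure theory for profinite
groups with a theorem of Bernik \cite{Ber}, which rests on the generic elements
of Prasad and Rapinchuk \cite{PR}. They also point out that Bernik's theorem and
\cite{GW} together handle all linear groups in characteristic zero that are
covered by the conjugates of finitely many cyclic subgroups.

We use none of these results. Instead we start from two observations. First,
under $b\VCYC$ the number of conjugacy classes with spectral radius in $[T,4T]$
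is bounded independently of $T>1$. Second, elements lying at different depths in
a finite chain of normal subgroups of finite index are not conjugate, and this
persists after multiplying them by a sufficiently divisible power $a^n$ of any
element $a$. If $a$ has a dominant eigenvalue of absolute value greater than one,
we can compute the spectral radii of these products asymptotically. Comparing the
two observations then produces a cyclic subgroup of finite index
(Proposition \ref{key}).

The use of absolute values and exterior powers to obtain a dominant eigenvalue is
due to Tits \cite{Tits}. The two limits in the proof of Proposition \ref{key} are
familiar from the study of proximal matrices, see Benoist \cite{Ben} and
\cite[Section 5]{BCL}. The first observation above is a local version of the
linear bound on conjugacy growth in \cite[Section 2]{vPW}. The closest precedent
we know for Proposition \ref{key} is a lemma in \cite[Section 2]{BCEL}, which
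corresponds to representations of dimension one: a residually finite group with
infinite abelianization that is covered by the conjugates of finitely many cyclic
subgroups is cyclic.

The proof of Theorem I is complete at the end of Section \ref{sec-main}. In the
last section we add two classical arguments to remove finite generation. We are
not aware of an earlier proof of this in positive characteristic.

\begin{thmII}[\ref{general}]
Every linear group with $b\VCYC$ is virtually cyclic.
\end{thmII}

\section{Property $b\VCYC$ and Basic Facts about Linear Groups}\label{sec-basic}

In this section we fix notation and list the standard facts on which the proof
depends.

\begin{defn}[{\cite[Section 1]{vPW}}]
A group $G$ has $b\VCYC$ if it is the union of the conjugates of finitely many
virtually cyclic subgroups $V_1,\dots,V_k$. These subgroups are called witnesses.
\end{defn}

A virtually cyclic group has BVC, and BVC implies $b\VCYC$. Taking the images of
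the witnesses shows that $b\VCYC$ passes to quotients.

By a \emph{valued field} we mean a field with an absolute value $|\cdot|$,
archimedean or not. We need the following four facts.

\begin{enumerate}
\item[(F1)] (Mal'cev, see \cite[Chapter 4]{Weh}.) If $R$ is a finitely generated
integral domain, then $\GL_d(R)$ is residually finite. Indeed, the maximal ideals
of $R$ have finite index and intersect in zero.

\item[(F2)] (\cite[Lemma 4.1]{Tits}.) If $\BK$ is a finitely generated field and
$\lambda\in\BK^\times$ is not a root of unity, then $\BK$ embeds in a locally
compact valued field in which $|\lambda|\neq1$. As that field is complete, its
absolute value extends to its algebraic closure.

\item[(F3)] (See \cite[Chapter 5]{Weh}.) Give $G\leq\GL_d(\BK)$ the Zariski
topology. The connected component $G^0$ of the identity is a subgroup of finite
index. Hence a subgroup of $G$ containing a neighbourhood of the identity, being
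open and closed, has finite index.

\item[(F4)] (Kolchin, see \cite[Chapter 1]{Weh}.) A group of unipotent matrices
over a field is unitriangular in a suitable basis, and therefore nilpotent.
\end{enumerate}

Throughout, $\BL$ denotes an algebraically closed valued field. The
\emph{spectral radius} $r(A)$ of a matrix $A\in M_d(\BL)$ is the largest absolute
value of an eigenvalue of $A$. It is invariant under conjugation, and
$r(A^n)=r(A)^n$ for $n\geq1$. We recall why it is continuous.

\begin{lem}\label{continuous}
If $A_n\to A$ in $M_d(\BL)$, then $r(A_n)\to r(A)$.
\end{lem}

\begin{proof}
The entries of these matrices are bounded, so all their eigenvalues lie in one
bounded disc. On this disc the characteristic polynomials of $A_n$ and $A$ differ
by at most $\varepsilon_n$, where $\varepsilon_n\to0$. Both are products of $d$
monic linear factors, so each root of either one is within $\varepsilon_n^{1/d}$
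of a root of the other. Thus $|r(A_n)-r(A)|\leq\varepsilon_n^{1/d}$.
\end{proof}

\section{Spectral Radii and BVC for Linear Groups}\label{sec-main}

We first show that one element of spectral radius greater than one, in any
representation, forces a residually finite group with $b\VCYC$ to be virtually
cyclic. Theorem I then follows by finding such a representation.

\subsection{Spectral Radii and Finite Quotients}

Given a representation $\sigma\colon G\to\GL_d(\BL)$, not necessarily faithful,
we write $r(g)$ for $r(\sigma(g))$ and $gw$ for $\sigma(g)w$.

\begin{lem}\label{window}
Let $G$ have $b\VCYC$ and let $\sigma\colon G\to\GL_d(\BL)$ be a representation.
There is an integer $C$ such that, for every $T>1$, the elements $g\in G$ with
$T\leq r(g)\leq4T$ form at most $C$ conjugacy classes.
\end{lem}

\begin{proof}
It suffices to bound the number of such $g$ in a single witness $V$,
independently of $T$. These elements have infinite order, so we may assume that
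$V$ has an infinite cyclic normal subgroup $\langle z\rangle$ of finite index
$m$. Then $g^m=z^j$ for some $j\neq0$. If $\epsilon=\pm1$ is the sign of $j$,
then
\[
|j|\log r(z^{\epsilon})=m\log r(g)\in[\,m\log T,\ m\log T+m\log4\,].
\]
This forces $\log r(z^\epsilon)>0$ and leaves at most
$1+m\log4/\log r(z^\epsilon)$ values of $j$ with sign $\epsilon$. Moreover,
$gzg^{-1}=z^{\pm1}$ and $g$ commutes with $z^j$, so $g$ commutes with $z$. Hence
$(gz^i)^m=z^{j+im}$ for all $i$. So for each $j$ there is at most one $g$ in each
of the $m$ cosets of $\langle z\rangle$.
\end{proof}

\begin{prop}\label{key}
Let $G$ be a residually finite group with $b\VCYC$. Suppose there are a
representation $\sigma\colon G\to\GL_d(\BL)$ and an element $a\in G$ with
$r(a)>1$. Then $G$ is virtually cyclic.
\end{prop}

\begin{proof}
Suppose that exactly $p$ eigenvalues of $\sigma(a)$, counted with multiplicity,
have absolute value $r(a)$. After replacing $\sigma$ by its $p$-th exterior
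power, $\sigma(a)$ has an algebraically simple eigenvalue $\lambda$ with
$|\lambda|>1$, and all its other eigenvalues have smaller absolute value. Let $v$
be an eigenvector for $\lambda$. Let $\varphi$ be the linear form with
$\varphi(v)=1$ that vanishes on the other generalized eigenspaces. The Jordan
normal form shows that
\[
\lambda^{-n}\sigma(a)^n\longrightarrow P,\qquad\text{where } Pw=\varphi(w)v .
\]
For $g\in G$ put
\[
f(g)=|\varphi(gv)| .
\]
The matrix $P\sigma(g)$ has rank one and trace $\varphi(gv)$, so its spectral
radius is $f(g)$. By Lemma \ref{continuous},
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{r(a^ng)}{|\lambda|^n}=f(g)\qquad\text{for all } g\in G.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{For every $c>0$ there is a normal subgroup $N(c)$
of finite index in $G$ that contains no element $x\neq1$ with $c/2<f(x)<2c$.}

Suppose this fails for some $c$, and let $C$ be given by Lemma \ref{window}. Put
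$M_0=G$. For $i=0,\dots,C$ in turn, choose $x_i\in M_i\setminus\{1\}$ with
$c/2<f(x_i)<2c$, and use residual finiteness to choose a normal subgroup
$M_{i+1}$ of finite index in $G$ with $M_{i+1}\leq M_i$ and $x_i\notin M_{i+1}$.

Let $n$ be a multiple of $[G:M_{C+1}]$ and put $T=c|\lambda|^n/2$. If $n$ is
large, then $T>1$, and \eqref{limit} gives $T\leq r(a^nx_i)\leq4T$ for
$i=0,\dots,C$. On the other hand $a^n\in M_{C+1}$, so
\[
a^nx_i\in M_i\setminus M_{i+1}.
\]
The sets $M_i\setminus M_{i+1}$ are disjoint and invariant under conjugation.
Thus the $C+1$ elements $a^nx_i$ are pairwise non-conjugate, contrary to the
choice of $C$.

\smallskip
\noindent\textbf{Step 2.} \emph{The stabilizer $S$ of the line $\BL v$ has finite
index in $G$.}

Let $g\in G$ be such that $c=f(g)f(g^{-1})$ is non-zero, and consider the
commutators $u_n=ga^ng^{-1}a^{-n}$. Then
\[
u_nv=g\,(\lambda^{-n}a^ng^{-1}v)\longrightarrow\varphi(g^{-1}v)\,gv,
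\]
so $f(u_n)\to c$. If $n$ is a large multiple of $[G:N(c)]$, we therefore have
$u_n\in N(c)$ and $c/2<f(u_n)<2c$. By Step 1, $u_n=1$. Hence $g$ commutes with
$a^n$ and preserves its $\lambda^n$-eigenspace, which is $\BL v$.

Thus $S$ contains all $g$ with $\varphi(gv)\varphi(g^{-1}v)\neq0$. This condition
defines a Zariski open neighbourhood of the identity in $\sigma(G)$. Since $S$
contains $\ker\sigma$, it has finite index by (F3).

\smallskip
\noindent\textbf{Step 3.} \emph{The finite index subgroup $S\cap N(1)$ is
cyclic.}

For $g\in S$ we have $gv=\varphi(gv)v$, so $\log f\colon S\to\BR$ is a
homomorphism. By Step 1, $|\log f(x)|\geq\log2$ for every $x\neq1$ in
$S\cap N(1)$. Hence $\log f$ embeds $S\cap N(1)$ as a discrete subgroup of $\BR$.
\end{proof}

\subsection{Linear Groups and BVC}

The next lemma is stated for all subgroups of $\GL_d(R)$ so that it can be reused
in Section \ref{sec-general}.

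\begin{lem}\label{nilpotent}
Let $R$ be a finitely generated integral domain. If $G\leq\GL_d(R)$ has $b\VCYC$,
then $G$ is virtually nilpotent.
\end{lem}

\begin{proof}
Suppose some $a\in G$ has an eigenvalue $\lambda$ that is not a root of unity. By
(F2), the field generated by $R$ and $\lambda$ embeds in an algebraically closed
valued field with $|\lambda|\neq1$. Then $r(a)>1$ or $r(a^{-1})>1$, and $G$ is
even virtually cyclic by (F1) and Proposition \ref{key}.

Now suppose all eigenvalues of elements of $G$ are roots of unity. Each witness
$V$ has a normal cyclic subgroup $\langle z\rangle$ of some finite index $m$. If
the eigenvalues of $z$ are $e$-th roots of unity, then those of any element of
$V$ are $me$-th roots of unity. So only finitely many characteristic polynomials
occur in $G$. They partition $G$ into finitely many Zariski closed sets, and the
connected group $G^0$ lies in the one containing the identity. Thus $G^0$
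consists of unipotent matrices, and (F3) and (F4) apply.
\end{proof}

\begin{thm}\label{main}
Let $\BK$ be any field. A finitely generated subgroup $G$ of $\GL_d(\BK)$ with
$b\VCYC$ is virtually cyclic.
\end{thm}

\begin{proof}
We may assume that $G$ is infinite. The entries of a finite symmetric generating
set generate a subring $R$ of $\BK$ with $G\leq\GL_d(R)$. So $G$ is residually
finite by (F1), and it has a nilpotent subgroup $H$ of finite index by
Lemma \ref{nilpotent}. Being finitely generated, nilpotent and infinite, $H$
admits an epimorphism $\pi\colon H\to\BZ$. Induce the character
$h\mapsto2^{\pi(h)}$ from $H$ to a finite-dimensional representation of $G$ over
$\BC$. In this representation an element $a\in H$ with $\pi(a)=1$ has the
eigenvalue $2$. By Proposition \ref{key}, $G$ is virtually cyclic.
\end{proof}

\section{Arbitrary Linear Groups and BVC}\label{sec-general}

In this section we show that a linear group with $b\VCYC$ is automatically
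finitely generated. The first ingredient is P.~Hall's argument \cite{Hall} for
solvable groups with the maximal condition on normal subgroups; compare
\cite[Lemma 2.2]{GW}.

\begin{lem}\label{solvable-fg}
A virtually solvable group $G$ with $b\VCYC$ is finitely generated.
\end{lem}

\begin{proof}
We use induction on the derived length of a solvable normal subgroup $M$ of
finite index, the case $M=1$ being clear. Let $A$ be the last non-trivial term of
the derived series of $M$. It is abelian and normal in $G$, and $G/A$ is finitely
generated by induction. The witnesses $V_i$ are finitely generated too, so there
is a finitely generated subgroup $H$ that contains all $V_i$ and satisfies
$G=HA$. Every element of $A$ has the form $gyg^{-1}$ with $g\in G$ and
$y\in A\cap V_i$ for some $i$. Writing $g=hb$ with $h\in H$ and $b\in A$, we get
$gyg^{-1}=hyh^{-1}\in H$. Hence $A\leq H$ and $G=H$.
\end{proof}

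The second ingredient is Burnside's trace argument. It uses his theorem that over
an algebraically closed field $\BK$ an irreducible subgroup of $\GL_e(\BK)$ spans
$M_e(\BK)$, see \cite[Chapter 1]{Weh}.

\begin{thm}\label{general}
Let $\BK$ be any field. Every subgroup $G$ of $\GL_d(\BK)$ with $b\VCYC$ is
virtually cyclic. Consequently, every finite-dimensional representation of a
group with $b\VCYC$, and in particular of a group with BVC, has virtually cyclic
image.
\end{thm}

\begin{proof}
We may take $\BK$ algebraically closed. Fix a composition series of the
$G$-module $\BK^d$, and let $Q\leq\GL_e(\BK)$ be the image of $G$ on one of its
factors. Then $Q$ has $b\VCYC$. Its witnesses are finitely generated, so they lie
in $\GL_e(R)$ for a finitely generated subring $R$ of $\BK$. It follows that
$\tr(q)\in R$ for all $q\in Q$.

By Burnside's theorem, $Q$ contains a basis $(b_j)$ of $M_e(\BK)$. Let $(b_j^*)$
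be the dual basis for the non-degenerate form $(x,y)\mapsto\tr(xy)$, and enlarge
$R$ by the entries of the $b_j^*$. Since $q=\sum_j\tr(qb_j)\,b_j^*$ for all
$q\in Q$, we now have $Q\leq\GL_e(R)$. By Lemma \ref{nilpotent}, $Q$ is virtually
nilpotent.

The elements of $G$ that act trivially on all the factors form a unitriangular
normal subgroup, and the quotient by it embeds in the product of the groups $Q$.
So $G$ is virtually solvable. It is finitely generated by
Lemma \ref{solvable-fg}, and hence virtually cyclic by Theorem \ref{main}. The
last assertion follows because $b\VCYC$ passes to quotients.
\end{proof}

\end{document}
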